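# Splitting monoidal stable model categories by a universal property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barnes proved that an idempotent of the unit splits a stable monoidal model category into a product of Bousfield localisations. We give a shorter proof, based on the fact that an invertible idempotent is an identity. This fact identifies the homotopy category of each factor by its universal property. The Quillen equivalence and the formula for maps in the factors then follow together. The proof uses no local objects, no fibrant replacement in the factors and no derived unit.

## 1. Introduction

Let $\mathcal C$ be a stable monoidal model category with product $\wedge$ and unit $S$. The product need not be symmetric, and $S$ need not be cofibrant. Write $\gamma:\mathcal C\to\mathcal H=\operatorname{Ho}\mathcal C$ for the canonical functor, $[X,Y]$ for maps in $\mathcal H$, and $\otimes$ for the derived product.

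An element $a\in[S,S]$ gives a natural endomorphism $a_X=a\otimes 1_X$ of each object $X\cong S\otimes X$. For $g\in[X,Y]$ we put $ag=a_Y\,g=g\,a_X$. For an idempotent $e\in[S,S]$, the object $eS$ is a cofibrant model of the homotopy colimit of
$$S\xrightarrow{e}S\xrightarrow{e}S\xrightarrow{e}\cdots.$$

For cofibrant $E$, a map $f$ of $\mathcal C$ is an *$E$-equivalence* if $E\wedge f$ is a weak equivalence. If the cofibrations of $\mathcal C$ and the $E$-equivalences determine a model structure, it is denoted $L_E\mathcal C$.

**Theorem** (Barnes [2, Theorem 4.4]). *Let $e_1,\dots,e_n\in[S,S]$ be orthogonal idempotents with sum $1$, for example $e$ and $1-e$. Assume that the model categories $\mathcal C_i=L_{e_iS}\mathcal C$ exist. Then the diagonal and the product form a strong monoidal Quillen equivalence*
$$\Delta:\mathcal C\rightleftarrows\mathcal C_1\times\dots\times\mathcal C_n:\textstyle\prod,$$
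*which is symmetric if $\mathcal C$ is. Moreover, there are natural isomorphisms $[X,Y]^{\mathcal C_i}\cong e_i[X,Y]$.*

As in [2, Definition 3.3], "strong monoidal" means that $\Delta$ is a strong monoidal functor and takes a cofibrant replacement $QS\to S$ to a weak equivalence.

### Previous proofs

Barnes first proved a splitting theorem for rational $G$-spectra [1, Theorem 3.2.4]. An important step there is that an object local for one factor is acyclic for the others.

The general theorem is proved in [2] by showing that the right adjoint detects weak equivalences and that the derived unit is a weak equivalence. That argument has five parts:

1. Construct a telescope $eX$ for every $X$, and split $X$ using these telescopes (Lemma 2.2).
2. Show that fibrant objects of the localisation are local (Lemma 3.4).
3. Compute maps into local objects (Lemma 4.2).
4. Prove that the cross terms vanish (Lemma 4.3).
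5. Analyse the derived unit by two diagram chases.

This is the simplest proof of the full statement known to me. Later accounts and applications, such as [3, §11] and [4, §6], quote the theorem. Related splittings of $\infty$-categories come from the theory of idempotent algebras; see [7, §5.1].

### What is new

The contribution is the proof. We compute $\operatorname{Ho}\mathcal C_i$ directly from its universal property (Lemma 1). The left derived functor of $\Delta$ is then the functor $g\mapsto(e_1g,\dots,e_ng)$, which is an equivalence by elementary algebra. We never derive the right adjoint, and we need the telescope only for $S$. The same argument works without stability, for a wedge decomposition of the unit (Section 4).

Lemma 1 is a categorical form of the ring isomorphism $R[1/e]\cong eR$. Inverting central elements is a familiar operation on triangulated categories; see [5, §3]. Lemma 2 is due to Bökstedt and Neeman [6, Proposition 3.2]. Barnes observes in [2] that $\mathcal H$ itself splits, and that weak equivalences are $E$-equivalences when $L_E\mathcal C$ exists. All these statements are proved below. No result of [2] is assumed.

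## 2. Standard facts

Apart from the definitions, we use the following facts from Hovey's book [8].

**(A)** For any model category, every functor that inverts the weak equivalences factors uniquely through $\gamma$. A map $f$ is a weak equivalence if and only if $\gamma f$ is invertible. Every arrow of the homotopy category is isomorphic, as an arrow, to some $\gamma u$. Passing to homotopy categories commutes with finite products of model categories. (See §1.2, especially Theorem 1.2.10.)

**(B)** A Quillen adjunction is a Quillen equivalence if and only if its left derived functor is an equivalence (Proposition 1.3.13). If a left Quillen functor preserves all weak equivalences, then the maps $QX\to X$ identify its derived functor with the functor it induces on homotopy categories.

**(C)** The category $\mathcal H$ has coproducts, is triangulated (Chapter 7), and is closed monoidal (Theorem 4.3.2). In particular $-\otimes X$ is a left adjoint, hence additive. So $a\mapsto a_X$ is a ring homomorphism $[S,S]\to[X,X]$.

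## 3. The proof

Fix an idempotent $e\in[S,S]$ and put $E=eS$. Let $e\mathcal H$ be the category with the same objects as $\mathcal H$ and with morphism sets $e[X,Y]$. Composition is inherited from $\mathcal H$, and the identity of $X$ is $e_X$. There is a functor
$$q:\mathcal H\to e\mathcal H,\qquad qX=X,\quad qg=eg.$$
Let $W_e$ be the class of maps of $\mathcal C$ inverted by $q\gamma$. It contains the weak equivalences.

**Lemma 1.** *Every functor $F$ on $\mathcal C$ that inverts $W_e$ factors uniquely through $q\gamma$. That is, $\mathcal C[W_e^{-1}]\cong e\mathcal H$.*

*Proof.* By (A), $F=\bar F\gamma$ for a unique functor $\bar F$. Each arrow $e_X$ is isomorphic to some $\gamma u$. Since $q(e_X)$ is an identity, $u\in W_e$. So $\bar F(e_X)$ is invertible. It is also idempotent, hence an identity.

Therefore $\bar F(eg)=\bar F(g)$ for all $g$, and $\bar F$ factors through $q$. The factorisation is unique because $q$ is surjective on objects and morphisms. ∎

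The next two lemmas translate the definition of $L_E\mathcal C$ into these terms.

**Lemma 2.** *There are maps $r:S\to E$ and $s:E\to S$ in $\mathcal H$ with $sr=e$ and $rs=1$.*

*Proof.* The homotopy colimit lies in an exact triangle
$$\bigoplus_{k\ge0}S\xrightarrow{\,d\,}\bigoplus_{k\ge0}S\longrightarrow E\longrightarrow\Sigma\bigoplus_{k\ge0}S.$$
Here, for any $Z$, the map $d^*$ acts on sequences in $M=[S,Z]$ by $(x_k)\mapsto(x_k-x_{k+1}e)$. Let $r:S\to E$ be the restriction of the second map to the summand $k=0$.

Write $M=Me\oplus M(1-e)$. On sequences in $M(1-e)$, the map $d^*$ is the identity. On sequences in $Me$, it is surjective and its kernel consists of the constant sequences. This holds for every $Z$, so the long exact sequence shows that $r^*:[E,Z]\to[S,Z]$ is injective with image $[S,Z]e$.

Taking $Z=S$ gives $s$ with $sr=e$. Taking $Z=E$ gives $r=re=rsr$, so $rs=1$ by injectivity. ∎

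Tensoring $r$ and $s$ on the right with $X$ gives natural maps $r_X:X\to E\otimes X$ and $s_X:E\otimes X\to X$ satisfying
$$s_Xr_X=e_X,\qquad r_Xs_X=1. \tag{1}$$
Since $q(e_X)$ is an identity, they induce a natural isomorphism
$$qX\cong q(E\otimes X). \tag{2}$$

**Lemma 3.** *If $L_E\mathcal C$ exists, its class of weak equivalences is $W_e$.*

*Proof.* The functor $E\wedge-$ preserves trivial cofibrations, because $E$ is cofibrant. It takes trivial fibrations to weak equivalences, because $\mathcal C$ and $L_E\mathcal C$ have the same cofibrations and hence the same trivial fibrations. By factorisation it preserves all weak equivalences. So by (A) and (B), $f$ is an $E$-equivalence exactly when $E\otimes\gamma f$ is invertible.

It remains to see that $E\otimes-$ and $q$ invert the same maps $g:X\to Y$. If $E\otimes g$ is invertible, so is $qg$, by (2). Conversely, naturality and (1) give
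$$E\otimes g=r_Y\,g\,s_X=r_Y\,(eg)\,s_X.$$
So $E\otimes-$ factors through $q$, and inverts every map that $q$ inverts. ∎

**Proof of the Theorem.** Write $E_i=e_iS$, and let $q_i:\mathcal H\to e_i\mathcal H$ be the additive functor $g\mapsto e_ig$. Lemmas 1 and 3 give isomorphisms of categories
$$\operatorname{Ho}\mathcal C_i\cong e_i\mathcal H,$$
compatible with the functors from $\mathcal C$. This proves $[X,Y]^{\mathcal C_i}\cong e_i[X,Y]$.

The functor $\Delta$ is left adjoint to the product, and it preserves cofibrations and all weak equivalences. It is therefore left Quillen, and its derived functor is
$$(q_1,\dots,q_n):\mathcal H\longrightarrow e_1\mathcal H\times\dots\times e_n\mathcal H.$$

This functor is fully faithful, because $[X,Y]=\bigoplus_i e_i[X,Y]$.

It is also essentially surjective. Given $(X_1,\dots,X_n)$, put $X=\bigoplus_jE_j\otimes X_j$. By (1), the identity of $E_j\otimes X_j$ factors through $(e_j)_{X_j}$. For $j\neq i$ the functor $q_i$ sends this map to zero, so $q_i(E_j\otimes X_j)\cong0$. Hence, by (2),
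$$q_iX\cong q_i(E_i\otimes X_i)\cong q_iX_i\qquad\text{for every }i.$$
By (B), $\Delta$ is a Quillen equivalence.

Finally, the monoidal structure on the product is componentwise. So $\Delta$ is strictly monoidal, and symmetric if $\mathcal C$ is. It takes $QS\to S$ to a weak equivalence because it preserves all weak equivalences. ∎

## 4. Complements

### The monoidal model axioms in the factors

If $\mathcal C$ is symmetric, then $L_E\mathcal C$ is itself a monoidal model category, as Barnes notes [2, Proposition 3.7]. The unit axiom is inherited from $\mathcal C$. The pushout product axiom follows from the one in $\mathcal C$ and the isomorphisms
$$E\wedge(f\,\square\,g)\cong(E\wedge f)\,\square\,g\cong f\,\square\,(E\wedge g).$$

Barnes proves this only in the symmetric case, and it can fail otherwise. Let $\mathcal C$ consist of $2\times2$ matrices of chain complexes over a field $k$, with the entrywise model structure and the matrix tensor product. Let $k_{ij}$ have entry $k$ in position $(i,j)$ and zero elsewhere. Then $S=k_{11}\oplus k_{22}$.

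The localisation at $k_{11}$ exists: keep the model structure in the first row, and make all maps weak equivalences in the second. In it, $0\to k_{21}$ is a trivial cofibration. Multiplying on the left by the cofibrant object $k_{12}$ gives $0\to k_{11}$, which is not a weak equivalence. So without symmetry, "strong monoidal" must be read as a condition on $\Delta$, as in Section 1.

### Dropping stability

Lemma 1 holds, with the same proof, for any model category and any idempotent natural endomorphism of the identity of its homotopy category. If a decomposition of the unit is given, the rest of the argument does not need addition either.

**Proposition.** *Let $\mathcal C$ be a pointed monoidal model category. Let $E_1,\dots,E_n$ be cofibrant objects with $S\cong E_1\vee\dots\vee E_n$ in $\mathcal H$. Write $r_i:S\to E_i$ for the collapse, $s_i:E_i\to S$ for the inclusion, and $e_i=s_ir_i$. If the model categories $\mathcal C_i=L_{E_i}\mathcal C$ exist, then the conclusions of the Theorem hold.*

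*Proof.* The conclusion of Lemma 2 holds by hypothesis, and Lemmas 1 and 3 are unchanged. We need only recheck that $(q_1,\dots,q_n)$ is an equivalence. We use the symbols $r_i,s_i$ also for the natural maps in (1).

The functor $-\otimes X$ preserves coproducts and zero maps. So the maps $s_i$ exhibit $X$ as $\bigvee_iE_i\otimes X$, and $r_is_j=0$ for $i\ne j$. Precomposition with $s_i$ is a bijection $e_i[X,Y]\to[E_i\otimes X,Y]$, with inverse precomposition with $r_i$. It takes $e_ig$ to $gs_i$. Full faithfulness is therefore the universal property of the coproduct.

Given $(X_1,\dots,X_n)$, put $X=\bigvee_jE_j\otimes X_j$. By naturality, $e_i$ acts on the $j$th summand as $r_je_is_j$, which is the identity for $j=i$ and zero otherwise. So $(e_i)_X$ is the collapse onto the $i$th summand followed by its inclusion. The functor $q_i$ makes these two maps mutually inverse, and hence $q_iX\cong q_i(E_i\otimes X_i)\cong q_iX_i$. ∎

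## References

[1] D. Barnes, *Rational Equivariant Spectra*, PhD thesis, University of Sheffield, 2008. arXiv:0802.0954.

[2] D. Barnes, *Splitting monoidal stable model categories*, J. Pure Appl. Algebra 213 (2009), 846–856. Numbering refers to arXiv:0812.0313.

[3] D. Barnes and M. Kędziorek, *An introduction to algebraic models for rational G-spectra*. arXiv:2004.01566.

[4] D. Barnes, M. Kędziorek and N. Taggart, *An algebraic model for rational excisive functors*. arXiv:2412.12281.

[5] P. Balmer, *Spectra, spectra, spectra – tensor triangular spectra versus Zariski spectra of endomorphism rings*, Algebr. Geom. Topol. 10 (2010), 1521–1563.

[6] M. Bökstedt and A. Neeman, *Homotopy limits in triangulated categories*, Compositio Math. 86 (1993), 209–234.

[7] S. Carmeli, T. M. Schlank and L. Yanovski, *Ambidexterity and height*. arXiv:2007.13089.

[8] M. Hovey, *Model Categories*, Mathematical Surveys and Monographs 63, American Mathematical Society, 1999.
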